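\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE Discrete time inhomogeneous Bogoyavlensky\\[2mm]
lattices and their Poisson structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\small {\bf Abstract.} A Poisson bracket is constructed for the inhomogeneous
Bogoyavlensky (discrete Sawada--Kotera) lattices of every order $m$, for the
periods $N=mM$ with $m$ even or $M$ odd. It comes from a bracket of the
Dubrovin--Ugaglia type through a Cayley transform of the Lax operator. A
discretization, which has two of the discrete time Bogoyavlensky lattices as
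limits, is shown to be a Liouville integrable Poisson map. It is solved by
factorization, and its interpolating Hamiltonian is given. A Poisson bracket is
also obtained for the two--parameter hierarchies of Adler and Postnikov.}

\section{Introduction}

An integrable flow can often be discretized without leaving its hierarchy.
Suris \cite{S1} did this for the three Bogoyavlensky lattices. His maps are
Poisson, are solved by a factorization, and are interpolated by Hamiltonian
flows. For further work on them see \cite{PN}, \cite{S2}.

Two of these lattices are limits of a single inhomogeneous lattice, which
depends on an order $m$ and goes back to \cite{TH}, \cite{HCB}. Adler and
Postnikov \cite{AP} found its Lax operator, its commuting flows and a
B\"acklund transformation. They left open the question of a Hamiltonian
structure, which is raised again in \cite{W}. The case $m=1$ is the modified
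Volterra lattice. For $m=2$ a rational Hamiltonian operator was found by
Carpentier, Mikhailov and Wang \cite{CMW}. For $m\ge3$ we know of no earlier
Poisson structure, in continuous or in discrete time.

Here we construct one for every $m$ (Theorem 1). With it, the factorization,
the Poisson property and the interpolating Hamiltonian of \cite{S1} extend to
the inhomogeneous lattices (Theorem 2). We also prove that the flow and the map
are Liouville integrable (Theorem 3), and that the more general hierarchies of
\cite{AP} are Hamiltonian (Theorem 4). The main observation is that a Cayley
transform sends the Lax operators onto a Poisson submanifold for a known
quadratic bracket on bilinear forms \cite{U}, \cite{CM}. We work with periodic
lattices, and the statements involving the bracket require an arithmetic
condition on the period.

\section{Continuous--time lattices}

For $m\ge1$ the lattice in question reads
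\begin{equation}\label{lat}
\dot a_k=a_k^2\Big(\prod_{j=1}^m a_{k+j}-\prod_{j=1}^m a_{k-j}\Big)
-a_k\Big(\prod_{j=1}^{m-1}a_{k+j}-\prod_{j=1}^{m-1}a_{k-j}\Big).
\end{equation}
Up to the direction of time, the first term alone is the lattice 3 of \cite{S1}
in reciprocal variables, and the second is the lattice 2 of order $m-1$.

The variables are complex, with $a_{k+N}=a_k$ and $N=mM$. Every periodic
sequence has a period of this form, so statements not involving the bracket
will hold for all periods. We call $N$ {\it admissible} if $m$ is even or $M$
is odd. Put
\[
\rho_y=\prod_{x=0}^{M-1}a_{mx+y},\qquad
\Omega=\{a\in(\mathbb C^*)^N:\ \rho_0^{\pm1},\dots,\rho_{m-1}^{\pm1}
\text{ are $2m$ distinct numbers}\}.
\]

Let $S$ be the shift $(S\psi)_x=\psi_{x+1}$, and let $u_y$ be the operator of
multiplication by $(a_{mx+y})_{x\in\mathbb Z}$, so that $u_{y+m}=Su_yS^{-1}$.
Define
\begin{equation}\label{T}
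L_y=(1+u_yS)^{-1}(u_y+S),\qquad T_y=S^{-1}L_{y+m-1}\cdots L_y,\qquad T=T_0,
\end{equation}
with inverses expanded in increasing powers of $S$. The Lax representation of
(\ref{lat}) found in \cite{AP} gives
\[
\dot T=[A,T],\qquad A=u_{-1}\cdots u_{-m}J,\qquad J=S^{-1}-S.
\]
Monodromy operators like $T$ were used for the homogeneous lattices in
\cite{S3}.

\section{Discrete time lattices}

Consider the two substitutions
\begin{equation}\label{mu}
\mu^\pm(v)_k=v_k\,\frac{1-h\prod_{j=1}^{m-1}v_{k\pm j}}
{1-h\prod_{j=0}^{m}v_{k\pm j}}.
\end{equation}
With a tilde marking the value at time $t+h$, the discrete time lattice is
\begin{equation}\label{dlat}
\mu^-(\wt v)=\mu^+(v).
\end{equation}
We put $a=\mu^-(v)$, so that $\wt a=\mu^+(v)$. Since $\mu^\pm={\rm id}+O(h)$,
this defines for small $h$, locally uniformly in $a$, a holomorphic map
$\Phi_h:a\mapsto\wt a$.

\medskip
{\bf Proposition 1.} {\it The equations {\rm(\ref{dlat})} imply
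\begin{equation}\label{dLax}
L_yK_y=K_{y+1}\wt L_y,\qquad T_yK_y=K_y\wt T_y,
\end{equation}
where}
\begin{equation}\label{K}
K_y=(1-w_yS)^{-1}(1-w_yS^{-1}),\qquad (w_y)_x=h\prod_{j=1}^m v_{mx+y-j}.
\end{equation}

{\bf Proof.} We may assume that $h$ and $v$ are generic. For functions on
$\mathbb Z^2$ let the subscripts $1,2$ denote unit shifts of $x,y$. Put
\begin{equation}\label{theta}
\theta(x,y)=h^x\phi_{mx+y},\qquad \phi_{k+1}=v_k\phi_k,\qquad\vartheta=1/\theta.
\end{equation}
With $k=mx+y$ we have
\begin{equation}\label{coef}
\frac{\theta_1-\theta_2}{\theta_{12}-\theta}=\wt a_k,\qquad
\frac{\vartheta_1-\vartheta_2}{\vartheta_{12}-\vartheta}=a_{k+m},\qquad
\frac{\theta(x,y)}{\theta(x-1,y)}=(w_y)_x.
\end{equation}
The discrete one--form with the components $\theta_i\psi-\theta\psi_i$ is closed
if and only if
\[
(\theta_1-\theta_2)(\psi_{12}-\psi)=(\theta_{12}-\theta)(\psi_1-\psi_2).
\]
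On the strip between the rows $y$ and $y+1$ this says that
$\psi(\cdot,y+1)=\wt L_y\psi(\cdot,y)$. Take any such $\psi$ vanishing for large
$x$, and let $\theta\chi$ be the potential of the form that vanishes for large
$x$:
\begin{equation}\label{Mout}
\theta_i\chi_i-\theta\chi=\theta_i\psi-\theta\psi_i,\qquad i=1,2.
\end{equation}
The equation with $i=1$ says that $S^{-1}\chi=K\psi$ on each of the two rows.
Dividing (\ref{Mout}) by $\theta\theta_i$ gives
$\vartheta_i\psi_i-\vartheta\psi=\vartheta_i\chi-\vartheta\chi_i$, so the form
on the right is closed. By (\ref{coef}), $L_y$ therefore takes the row $y$ of
$S^{-1}\chi$ to the row $y+1$. This is the first identity in (\ref{dLax}). The
second follows from $K_{y+m}=SK_yS^{-1}$. \hfill$\square$

\medskip
{\bf Remark 1.} Substitute $v\mapsto\varepsilon v$,
$h\mapsto-\varepsilon^{1-m}h$ and let $\varepsilon\to0$. For $m\ge2$ the
equation (\ref{dlat}) becomes the discrete time lattice 2 of order $m-1$
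\cite[Proposition 2]{S1}. The substitution $v\mapsto v/\varepsilon$,
$h\mapsto\varepsilon^{m+1}h$ leads instead to the discrete time lattice 3, in the
form of \cite[Remark 1]{S1}.

{\bf Remark 2.} Up to a rescaling and a shift of the index, (\ref{mu}) are the
Miura maps of \cite{AP}, and (\ref{dlat}) is the B\"acklund transformation given
there; see also \cite{AP2}. The relations (\ref{Mout}) are the discrete Moutard
transformation \cite{NS}. We claim no novelty for the equations, only for their
properties proved below.

\section{Algebraic structure of the lattices}

1) {\it The algebra and its splitting.} Let $\g$ be the algebra of series
$X=\sum_{j\ge j_0}c_jS^j$ with $M$--periodic diagonal coefficients. Let
$\g_{\ge n}$ consist of the series containing only powers $j\ge n$, and let
$\dd$ consist of the finite sums. We write $X_{<0}$, $X_{>0}$ for the parts with
negative and positive powers, and $\tr X=\sum_{x=0}^{M-1}(c_0)_x$. Then
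$\tr XY=\tr YX$.

Restriction to sequences with $\psi_{x+M}=z\psi_x$ identifies $\dd$ with the
$M\times M$ matrices $X(z)$ over $\mathbb C[z^{\pm1}]$, and $\g$ with those over
$\mathbb C((z))$. The matrix trace is denoted by $\Tr$. The transposition
$(cS^j)^\dagger=S^{-j}c$ takes $X(z)$ to $X(1/z)^\top$. It thus extends to all
rational matrices, in particular to $L_y$ and $T$.

Following \cite{AP}, we split $\g$ into two Lie subalgebras:
\[
\g=\kk\oplus\g_{\ge0},\qquad \kk=\{DJ:\ D\in\dd,\ D^\dagger=D\}.
\]
The projection onto $\kk$ is $\pi(X)=DJ$, where $D$ is the symmetric element of
$\dd$ congruent to $XJ^{-1}$ modulo $\g_{\ge1}$. We use the following result of
\cite[Sect.~3]{AP}.

\medskip
{\it For every $j\ge1$ the equations
\begin{equation}\label{hier}
\dot L_y=\pi(T_{y+1}^j)L_y-L_y\pi(T_y^j)
\end{equation}
define a polynomial vector field $V_j$ in the variables $a_k$. These fields
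commute, and $V_1$ is {\rm(\ref{lat})}.}

\medskip
In particular $\dot T=[\pi(T^j),T]$ along $V_j$. (The paper \cite{AP} uses one
operator acting on all sites. Our $T_y$ is its $(-m)$th power restricted to a
residue class modulo $m$. The expansions there are in $S^{-1}$; transposition
and (\ref{sympl}) below turn them into ours, with time reversed.)

\medskip
2) {\it The bracket on bilinear forms.} By \cite[formula (1.1) and
Theorem 2.1]{CM}, the formula
\begin{align}
\{B_{ij},B_{pq}\}={}&\big(\sgn(j-q)+\sgn(i-p)\big)B_{iq}B_{pj}\nonumber\\
&+\big(\sgn(j-p)+1\big)B_{jq}B_{ip}+\big(\sgn(i-q)-1\big)B_{qj}B_{pi}\label{DU}
\end{align}
defines a Poisson bracket on square matrices of any size. On unipotent
triangular matrices it is the Dubrovin--Ugaglia bracket \cite{U}. Only the
indices $i,j,p,q$ occur on the right, so the Jacobi identity also holds for
bi--infinite matrices.

Fix $\nu\in\{0,1\}$. If $j<i-\nu$, each term of (\ref{DU}) has a zero
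coefficient or contains an entry lying more than $\nu$ places below the
diagonal. We may therefore set all such entries to zero. After that, any entry
commutes with all sufficiently distant diagonal translates of any other entry.
Summing (\ref{DU}) over the translates $(i+nM,j+nM)$ thus defines a bracket on
$\g_{\ge-\nu}$. Its Jacobi identity is a finite sum of translates of the original
one.

The flow of a function $f$ is $\dot B=\{f,B\}$. If $df=\tr(X\,\delta B)$, then
(\ref{DU}) gives
\begin{equation}\label{ham}
\{f,B\}=\alpha B+B\alpha^\dagger,\qquad
\alpha=2\big((XB)_{<0}\big)^\dagger-2(BX)_{<0}+d\ \in\dd,
\end{equation}
where $d$ is the diagonal part of $XB-BX$. This way of writing the bracket goes
back to Bondal \cite{B}.

The maps $B\mapsto cBc$, with $c$ diagonal, periodic and invertible, preserve the
bracket. They multiply $B_{x,x-\nu}$ by $c_xc_{x-\nu}$. Assume that $\nu=0$ or
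that $M$ is odd. Then $d_x\mapsto d_x+d_{x-\nu}$ is invertible, so
\[
\cP=S^{-\nu}+\g_{\ge1-\nu}
\]
is a local cross--section of this action and inherits a Poisson bracket. Its
Hamiltonian vectors are again given by (\ref{ham}), with $d$ now the unique
diagonal operator that makes the vector tangent to $\cP$. The gradient $X$ is
defined only modulo $\g_{\ge\nu}$, which does not affect this formula.

Put
\[
(E_-,E_+)=(1-S,\,1+S)\ \text{ if }\nu=0,\qquad (E_-,E_+)=(J,\,1)\ \text{ if }\nu=1.
\]
In both cases
\begin{equation}\label{EE}
J=E_+^\dagger E_-=-E_-^\dagger E_+,
\end{equation}
and $\cP$ consists of the operators $B=E_-CE_+^{-1}$ with $C\in I+\g_{\ge1}$.

\medskip
{\bf Lemma 1.} {\it Suppose that at a point of $\cP$ we have
$df=\tr(Y\delta C)$, that $CY\equiv YC\equiv Z$ modulo $\g_{\ge0}$, and that
$[\pi(Z),C]\in\g_{\ge1}$. Then $\{f,C\}=-2[\pi(Z),C]$ at this point.}

{\bf Proof.} We have $X=E_+YE_-^{-1}$, so $BX=E_-CYE_-^{-1}$ and
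$XB=E_+YCE_+^{-1}$. Write $\pi(Z)=DJ$ and $\gamma=E_-DE_+^\dagger\in\dd$. By
(\ref{EE}),
\[
E_-\pi(Z)E_-^{-1}=\gamma,\qquad E_+\pi(Z)E_+^{-1}=-\gamma^\dagger.
\]
Conjugation by $E_\pm$ preserves $\g_{\ge0}$. Hence $(BX)_{<0}=\gamma_{<0}$ and
$((XB)_{<0})^\dagger=-\gamma_{>0}$, so $\alpha+2\gamma$ is diagonal. The vector
$\gamma B+B\gamma^\dagger=E_-[\pi(Z),C]E_+^{-1}$ is tangent to $\cP$ by
assumption. The uniqueness of $d$ gives $\alpha=-2\gamma$. \hfill$\square$

\section{A Poisson bracket for the lattices}

Let $N$ be admissible. Take $\nu=0$ for even $m$ and $\nu=1$ for odd $m$, and
define
\begin{equation}\label{Cay}
C(a)=(T-I)^{-1}(T+I)=I+2\sum_{j\ge1}T^{-j},\qquad B(a)=E_-C(a)E_+^{-1}.
\end{equation}
Since $T^{-1}\in\g_{\ge1}$, we have $B(a)\in\cP$. Its entries are polynomials in
the $a_k^{-1}$. Let $b_1,\dots,b_N$ be the entries of its coefficients at
$S^{1-\nu},\dots,S^{m-\nu}$. Finally, put
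\[
I_0=\sum_{k=1}^N\log a_k,\qquad I_n=\frac1n\tr T^n,\qquad
H_j=I_{j-1}+I_{j-3}+\cdots,
\]
where the last sum ends with $I_1$ or $I_0$.

\medskip
{\bf Theorem 1.} {\it There is a unique Poisson bracket on $\Omega$ for which
$a\mapsto B(a)$ is a Poisson map. It is rational, and at generic points it is
given by
\begin{equation}\label{br}
\big(\{a_k,a_n\}\big)=\Big(\frac{\partial b}{\partial a}\Big)^{-1}
\big(\{b_i,b_j\}\big)\Big(\frac{\partial b}{\partial a}\Big)^{-\top},
\end{equation}
with $\{b_i,b_j\}$ computed on $\cP$. The functions $H_j$ are in involution, and
the Hamiltonian field of $H_j$ is $V_j$. In particular, the lattice
{\rm(\ref{lat})} has the Hamiltonian $\sum_k\log a_k$.}

{\bf Proof.} {\it Step 1: $B(a)$ is an immersion on $\Omega$.} From (\ref{T}),
\begin{equation}\label{dL}
\delta L_y=(1+u_yS)^{-1}\delta u_y\,(1-SL_y).
\end{equation}
The matrix of $u_y+S$ is singular only at $z=(-1)^M\rho_y$, and that of $1+u_yS$
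only at $z=(-1)^M/\rho_y$. Write $T=RL_0$. At $z_0=(-1)^M\rho_0$ the matrix $R$
is regular and invertible, while $L_0$ is regular and has a null vector $\psi$
with $\psi_{x+1}=-a_{mx}\psi_x$. Suppose that $\delta T=0$. Applying this to
$\psi$ gives $\delta L_0\,\psi=0$, hence $\delta u_0\,\psi=0$ by (\ref{dL}). No
entry of $\psi$ vanishes, so $\delta u_0=0$. Then $\delta R=0$, and the same
argument gives in turn $\delta u_1=\dots=\delta u_{m-1}=0$.

{\it Step 2: $B^\dagger=B$ as a rational matrix.} Expanding both sides shows that
\[
(u+S)J^{-1}(u+S^{-1})=(1+uS)J^{-1}(1+S^{-1}u)
\]
for any diagonal $u$. Thus $L_yJ^{-1}L_y^\dagger=J^{-1}$, and so
\begin{equation}\label{sympl}
T^\dagger=JT^{-1}J^{-1}.
\end{equation}
(This is a constraint of type B in the sense of \cite{KZ}.) It follows that
$C^\dagger=-JCJ^{-1}$, and (\ref{EE}) gives $B^\dagger=B$.

{\it Step 3: a fraction for $B$.} We claim that the product of the $n$ leftmost
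factors of $L_{m-1}\cdots L_0$ has the form $Q^{-1}P$. Here $P,Q$ are polynomials
in $S$ of degree at most $n$, rational in $a$, and regular at $a=0$ with the
values $S^n$ and $I$.

This is clear for $n=0$. Let the next factor be $(1+uS)^{-1}(u+S)$. Division,
starting from the lowest power, gives $P=P_1(1+uS)+cS^n$ with $\deg P_1<n$, where
$c$ is diagonal and equals $1$ at $a=0$. Define the diagonal operator $q$ by
$(1+qS)cS^n=cS^n(1+uS)$. Then
\[
(1+qS)P=P_2(1+uS),\qquad P_2=(1+qS)P_1+cS^n.
\]
The pair $(1+qS)Q$, $P_2(u+S)$ proves the claim for $n+1$.

Taking $n=m$, we obtain $C=(P-QS)^{-1}(P+QS)$ for generic $a\in\Omega$. The
matrices $L_y$ are regular at $z=\pm1$. They fix the constant sequence and change
the sign of the sequence $(-1)^x$. Hence $P-QS$ annihilates the constants, while
$(-1)^x$ is annihilated by $P-QS$ for odd $m$ and by $P+QS$ for even $m$.
Dividing by $1\mp S$ on the right, we get
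\[
P-QS=FE_-,\qquad P+QS=GE_+,\qquad F,G\in\dd,
\]
where $F$ contains only the powers $S^\nu,\dots,S^m$. Together with Step 2 this
gives
\begin{equation}\label{FG}
FB=G,\qquad BF^\dagger=G^\dagger.
\end{equation}

{\it Step 4: all Hamiltonian vectors are tangent to the image.} Let $W$ be the
space of rational $\beta\in\g_{\ge1-\nu}$ with $\beta^\dagger=\beta$ and
$F\beta F^\dagger\in\dd$. For such $\beta$ the operator $F\beta F^\dagger$ is
symmetric and lies in $\g_{\ge1-m}$. It is therefore determined by its $m$
coefficients at $S^{1-m},\dots,S^0$. Since $F$ is an invertible rational matrix,
$\dim W\le mM=N$.

For a variation of $a$, (\ref{FG}) gives
$F\,\delta B\,F^\dagger=\delta G\,F^\dagger-\delta F\,G^\dagger\in\dd$. So the
image of the differential of $B(a)$ lies in $W$, and by Step 1 it equals $W$. For
a Hamiltonian vector (\ref{ham}) we have
\[
F(\alpha B+B\alpha^\dagger)F^\dagger=F\alpha G^\dagger+G\alpha^\dagger F^\dagger\in\dd,
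\]
so it lies in $W$ too. This proves the tangency for generic $a$. It extends to
all of $\Omega$ by continuity, because the differential has constant rank.

Thus the bracket of $\cP$, with its Jacobi identity, restricts to the image.
Near any point of $\Omega$ some $N$ entries of $B$ are coordinates, so the
resulting bracket is unique, rational and regular on $\Omega$. If all
$\delta b_i$ vanish, then $F\,\delta B\,F^\dagger$ is a symmetric element of
$\dd\cap\g_{\ge1}$ and hence zero. So the $b_i$ are coordinates at generic
points, which gives (\ref{br}).

{\it Step 5: the Hamiltonians.} We have $dH_j=\tr(f_j(T)\delta T)$ with
$f_j=T^{j-2}+T^{j-4}+\cdots$, the last term being $I$ or $T^{-1}$. Since
$\delta T=-\frac12(T-I)\,\delta C\,(T-I)$, we may take in Lemma 1
\[
Y=-\tfrac12(T-I)^2f_j(T),\qquad Z=CY=YC=-\tfrac12(T^2-I)f_j(T).
\]
Indeed, $[\pi(Z),C]=-[Z-\pi(Z),C-I]\in\g_{\ge1}$. As $-2\pi(Z)=\pi(T^j)$, we get
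$\{H_j,T\}=[\pi(T^j),T]$. By Step 1 this is the field $V_j$. Finally,
$\{H_j,H_i\}=\tr\big(f_i(T)[\pi(T^j),T]\big)=0$. \hfill$\square$

\medskip
For example, let $m=2$ and $M\ge3$. Then $B_{x,x+1}=2/(a_{2x}a_{2x+1})-2$, and the
relation $\{B_{01},B_{12}\}=B_{01}B_{12}-2B_{02}$ becomes
\[
\{\log a_0a_1,\log a_2a_3\}=a_1+a_2-a_1a_2(a_0+a_3).
\]
The Hamiltonian operator of \cite{CMW} gives the same expression.

\section{A discretization of the lattices}

We now invert $a=\mu^-(v)$ as a power series in $h$ and work in $\g[[h]]$. By the
splitting of Section 4, every element of $I+h\g[[h]]$ is uniquely a product
$\mathcal K\,\mathcal U$ with $\mathcal K\in\exp(h\kk[[h]])$ and
$\mathcal U\in I+h\g_{\ge0}[[h]]$. This factorization takes the place of the
triangular one in \cite{S1}.

\medskip
{\bf Theorem 2.} {\it Let $m\ge1$, and let the period be arbitrary.

{\rm a)} The operator $K_0$ from {\rm(\ref{K})} equals $\mathcal K(I-hT)$. The
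solution of {\rm(\ref{dlat})} is given, as a power series in $h$, by
\[
T(nh)=\mathcal K_n^{-1}\,T(0)\,\mathcal K_n,\qquad
\mathcal K_n=\mathcal K\big((I-hT(0))^n\big).
\]

{\rm b)} For small $h$ the series $\sum_{j\ge1}h^{j-1}V_j/j$ converges, and
$\Phi_h$ is the time $h$ shift along this vector field.

{\rm c)} If $N$ is admissible, then $\Phi_h$ is Poisson for the bracket of
Theorem 1, and its interpolating Hamiltonian is}
\begin{equation}\label{int}
H^{(h)}=\sum_{j\ge1}\frac{h^{j-1}}{j}H_j
=\sum_k\log a_k+\frac h2\tr T+O(h^2).
\end{equation}

{\bf Proof.} a) Fix a row $y$ and omit it from the notation. The sequence
$\theta_x=\theta(x,y)$ from (\ref{theta}) satisfies
$\theta_{x+1}/\theta_x=O(h)$, so series in $S$ can be applied to it termwise. By
(\ref{coef}), $\wt L_y$ takes the row $y$ of $\theta$ to the next row. Since
$\theta(x,y+m)=h^{-1}\theta(x+1,y)$, we get
\begin{equation}\label{eig}
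(I-h\wt T)\theta=0.
\end{equation}
Write $I-h\wt T=\sum_{i\ge-1}c_iS^i$ and put
$(e_j)_x=\sum_{i\ge j}(c_i)_x\theta_{x+i}/\theta_{x+j}$. Then $e_{-1}=0$ by
(\ref{eig}), and comparison of coefficients gives
\[
I-h\wt T=\Big(\sum_{j\ge0}e_jS^j\Big)(1-wS^{-1})=UK,\qquad
U\in I+h\g_{\ge0}[[h]].
\]
By (\ref{dLax}), $I-hT=KU$.

Let a prime denote $\partial/\partial h$ at fixed $a$. From (\ref{K}) we have
$K'=(1-wS)^{-1}w'(SK-S^{-1})$ and $SK-S^{-1}=-(1-Sw)^{-1}J$. Therefore
\begin{equation}\label{KK}
K^{-1}K'=-(1-wS^{-1})^{-1}\,w'\,(1-Sw)^{-1}J.
\end{equation}
Since $(1-wS^{-1})^\dagger=1-Sw$, this lies in $\kk[[h]]$. Hence
$K\in\exp(h\kk[[h]])$ and $K=\mathcal K(I-hT)$. Let $K^{(n)}$, $U^{(n)}$ be the
factors at time $nh$. The relation $U^{(n)}K^{(n)}=K^{(n+1)}U^{(n+1)}$ gives, by
the usual induction,
\[
(I-hT(0))^n=K^{(0)}\cdots K^{(n-1)}\,U^{(n-1)}\cdots U^{(0)},
\]
and the formula for $T(nh)$ follows.

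b) Differentiating $I-hT=KU$ gives
$K^{-1}K'+U'U^{-1}=-\wt T(I-h\wt T)^{-1}$. By (\ref{KK}), on every row
\[
K_y^{-1}K_y'=-\sum_{j\ge1}h^{j-1}\pi(\wt T_y^{\,j}).
\]
Now differentiate $\wt L_y=K_{y+1}^{-1}L_yK_y$ and compare with (\ref{hier}):
\[
\frac{\partial\Phi_h}{\partial h}\circ\Phi_h^{-1}=\sum_{j\ge1}h^{j-1}V_j.
\]
The left--hand side is holomorphic near $h=0$, so the series converges. The
$V_j$ commute, so $\Phi_h$ is the time one shift along $\sum_jh^jV_j/j$.

c) The number $\tr T^n$ is the mean of $\Tr T(z)^n$ over a small circle around
$z=0$. It grows at most exponentially in $n$, locally uniformly in $a$. Hence
(\ref{int}) converges for small $h$, and the claim follows from b) and
Theorem 1. \hfill$\square$

\medskip
By c), the pull--backs of the bracket under $\mu^+$ and $\mu^-$ agree for small
$h$. Both are rational in $(v,h)$, so they agree identically. Thus the local
equations (\ref{dlat}) preserve this bracket for generic $h$, small or not.

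\section{Shift invariance and complete integrability}

The construction of Section 5 singles out one residue class modulo $m$. We show
that the bracket does not depend on this choice, and then count the integrals.

\medskip
{\bf Theorem 3.} {\it Let $N$ be admissible.

{\rm a)} The bracket is invariant under the shift $\sigma:a_k\mapsto a_{k+1}$.

{\rm b)} Its generic rank is $N-m$. The Taylor coefficients at $z=0$ of
\begin{equation}\label{cas}
\det(T(z)+I)/\det(T(z)-I)
\end{equation}
are Casimir functions, and $m$ of them are independent. Together with $(N-m)/2$
of the $H_j$ they form $(N+m)/2$ independent integrals in involution. Thus
{\rm(\ref{lat})} and $\Phi_h$ are Liouville integrable.}

{\bf Proof.} a) We continue $\Phi_h^{-1}$ along the spectral curve. For an
invertible periodic diagonal $w$, the operator $K=(1-wS)^{-1}(1-wS^{-1})$ is
invertible in $\g$. Let $\widehat B(a,w)$ be obtained from $KT(a)K^{-1}$ by
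(\ref{Cay}). Its entries are Laurent polynomials in $a$ and $w$.

Fix $a\in\Omega$ and consider the curve $\Gamma:\det(T(z)-\xi)=0$. At $z=0$ the
functions $\Tr T(z)^j$ with $j<M$ are regular, and $\det T(z)$ has a simple pole.
By Eisenstein's criterion $\Gamma$ is irreducible.

Call $(\xi,z)\in\Gamma$ {\it good} if $T$ is regular at $z$, the root $z$ is
simple for this $\xi$, and the eigenvector $\psi$ has no zero entries. Near a good
point, $w_x=\psi_x/\psi_{x-1}$ is a holomorphic function of $(a,\xi)$. The vector
$\psi$ is a column of the adjugate of $T(z)-\xi$, so implicit differentiation
expresses $w$ and $\partial w/\partial a_k$ as rational functions on $\Gamma$.
Hence the assertion
\[
a\mapsto\widehat B(a,w(a,\xi))\ \text{ is Poisson at the chosen point $a$}\tag{$*$}
\]
is a set of identities between rational functions on $\Gamma$. The point
$(0,z_0)$ from Step 1 of Section 5 is good, so all but finitely many points are
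good.

For small $h\neq0$ write $a=\mu^+(v)$. By (\ref{eig}), the point
$(h^{-1},h^M\prod_kv_k)$ lies on $\Gamma$, with eigenvector $\theta(\cdot,0)$.
There $\widehat B=B(\Phi_h^{-1}(a))$ by (\ref{dLax}). By Theorem 2, $(*)$ holds at
infinitely many good points, and therefore at all of them.

At $(0,z_0)$ we have $w=-S^{-1}u_0S$, so $K=S^{-1}L_0$ and
$KTK^{-1}=T(\sigma^{1-m}a)$. Thus $\sigma^{1-m}$ is Poisson. So is $\sigma^m$,
because $B(\sigma^ma)=SB(a)S^{-1}$. This proves a).

b) {\it Step 1: Casimir functions.} Along a vector (\ref{ham}),
\[
\delta\log\det B(z)=\Tr\alpha(z)+\Tr\alpha(1/z).
\]
The left--hand side is $O(z)$, since $B^{-1}\delta B\in\g_{\ge1}$. The
right--hand side is a Laurent polynomial invariant under $z\mapsto1/z$. So both
vanish, and (\ref{cas}) is a Casimir function (cf.\ \cite{CM}).

To count, take the points $a_{mx+y}=c_y$ that are constant along the rows. There
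\[
T=\tau(S),\qquad
\tau(\lambda)=\frac1\lambda\prod_{y=0}^{m-1}\frac{\lambda+c_y}{1+c_y\lambda}.
\]
The function (\ref{cas}) becomes $\prod_{\lambda^M=z}p_+(\lambda)/p_-(\lambda)$,
where $p_\pm=p(\lambda)\pm\lambda^{m+1}p(1/\lambda)$ and $p=\prod(\lambda+c_y)$.
Since $p=(p_++p_-)/2$, the pair $p_+,p_-$ is, up to scalar factors, a generic pair
of a palindromic and an antipalindromic polynomial of degree $m+1$. Apart from
forced roots $\pm1$, their roots form
$\lfloor(m+1)/2\rfloor+\lfloor m/2\rfloor=m$ freely varying pairs
$\lambda^{\pm1}$. The $M$th powers of these roots are zeros and poles of
(\ref{cas}). So there are $m$ independent Casimir functions, and the rank is at
most $N-m$.

Put $r=(N-m)/2$. It remains to show that $r$ of the fields $V_j$ are linearly
independent at some point. They are then independent generically, and they span
an isotropic subspace of a symplectic leaf. This forces the rank to be $2r$, and
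the corresponding $H_j$ to be independent of each other and of the Casimir
functions.

{\it Step 2: a choice of $c$.} There exist nonzero $c_y$ with all
$c_yc_{y'}\ne1$, and $r$ pairs $(\zeta_i,\lambda_i)$ with $\zeta_i^M=1$ and
$\lambda_i\in\mathbb C^*$, such that
\begin{itemize}
\item[(i)] $\lambda_i$ is a simple root of $\tau(\zeta_i\lambda)=\tau(\lambda)$,
and $\tau(\lambda_i)\ne0,\infty$;
\item[(ii)] the $4r$ numbers $\lambda_i^{\pm1}$, $(\zeta_i\lambda_i)^{\pm1}$ are
distinct.
\end{itemize}
We prove this by induction from $m$ to $m+2$, with $M$ fixed. For $m=0$ there is
nothing to prove. For $m=1$ the number $M$ is odd, and for $\zeta\neq1$ the
equation in (i) reads $\zeta\lambda^2+c_0(1+\zeta)\lambda+1=0$. Take $c_0$ small,
one $\zeta$ from each pair $\{\zeta,\zeta^{-1}\}$, and one root for each. The four
associated numbers are close to the square roots of $-\zeta^{\pm1}$, so (i) and
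(ii) hold.

For the induction step choose $s$ generically. Then the $2M$ points
$\zeta s^{\pm1}$ differ from each other and from the numbers in (ii), and the $M$
values $\tau(\zeta s)$ are distinct, finite and nonzero. (The functions
$\tau(\zeta\lambda)$ have different residues at $0$.) Adjoin the parameters $-s$
and $-1/s'$, where $s'=s+\varepsilon$. This multiplies $\tau$ by
\[
\frac{\lambda-s}{\lambda-s'}\cdot\frac{1-s'\lambda}{1-s\lambda},
\]
which tends to $1$ away from $s^{\pm1}$ as $\varepsilon\to0$. So the old roots
persist. For $\zeta\ne1$ and $\lambda=s+\varepsilon\omega$, the equation in (i)
tends to $\tau(\zeta s)=\tau(s)\,\omega/(\omega-1)$. This has a simple root
$\omega\ne0,1$, and different $\zeta$ give different roots. For small
$\varepsilon\ne0$ we obtain $M-1$ new pairs satisfying (i) and (ii), as required.

{\it Step 3: linearization at $c$.} At this point all $V_j$ vanish, and
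$\pi(T^j)=g_j(S)$. The Laurent polynomial $g_j$ has a pole of order exactly $j$ at
$0$, and $g_j(1/\lambda)=-g_j(\lambda)$. So the $g_j$ span all Laurent polynomials
with this symmetry.

For a tangent vector $\eta$ at $c$ write
$dT(\eta)=\sum_{\zeta^M=1}\zeta^x\tau_\zeta(S)$. By (\ref{dL}) the functions
$\tau_\zeta$ are rational, and by (i) $\tau_{\zeta_i}$ is regular at $\lambda_i$.
Put $\varphi_i(\eta)=\tau_{\zeta_i}(\lambda_i)$. This functional is not zero,
because the variation $\delta u_0=\zeta^x$ gives
\[
\tau_\zeta(\lambda)=\frac{\tau(\zeta\lambda)(1-\lambda^2)}
{(\zeta\lambda+c_0)(1+c_0\lambda)}.
\]
The linearization of $\dot T=[\pi(T^j),T]$ reads
\[
\dot\tau_\zeta(\lambda)=\big(g_j(\zeta\lambda)-g_j(\lambda)\big)\tau_\zeta(\lambda)
+\kappa_\zeta(\lambda)\big(\tau(\lambda)-\tau(\zeta\lambda)\big),
\]
where the Laurent polynomials $\kappa_\zeta$ come from the variation of
$\pi(T^j)$. The last term vanishes at $(\zeta_i,\lambda_i)$. Therefore
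\[
\varphi_i\big(V_j(c+\varepsilon\eta)\big)=\varepsilon
\big(g_j(\zeta_i\lambda_i)-g_j(\lambda_i)\big)\varphi_i(\eta)+O(\varepsilon^2).
\]
By (ii), a linear combination of the $g_j$ can take arbitrary values at the $2r$
points $\lambda_i$, $\zeta_i\lambda_i$. So the matrix
$\big(g_j(\zeta_i\lambda_i)-g_j(\lambda_i)\big)$ has rank $r$. Choose $\eta$ with
all $\varphi_i(\eta)\ne0$. Then $r$ of the $V_j$ are independent at
$c+\varepsilon\eta$ for small $\varepsilon\neq0$. \hfill$\square$

\section{A Poisson bracket for the two--parameter hierarchies}

The hierarchies of \cite{AP} are defined for all coprime $l,m\ge1$; so far we have
had $l=1$. In general one puts
\[
(u_y)_x=a_{mx+ly},\qquad T_y=S^{-l}L_{y+m-1}\cdots L_y.
\]
By \cite[Sect.~3]{AP}, the equations (\ref{hier}) again define commuting
polynomial fields $V_j$. We keep the definitions of $\Omega$ and $H_j$.

\medskip
{\bf Theorem 4.} {\it Let $N=mM$, where $l$ divides $M$ and at least one of $m+l$
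and $M$ is odd. Let $\Omega_l\subset\Omega$ be the set where the products of the
$a_k$ over the $l$ residue classes modulo $l$ are distinct. Then $\Omega_l$ carries
a rational Poisson bracket for which the $H_j$ are in involution and have the
Hamiltonian fields $V_j$.}

{\bf Proof.} Take $\nu=0$ if $m+l$ is odd and $\nu=1$ otherwise, and define $B(a)$
by (\ref{Cay}). Now
\[
C=I+2nS^l+\cdots,\qquad n_x=\prod_{y=0}^{m-1}a_{mx+ly}^{-1}.
\]
So $B(a)$ lies in the subspace $\cP_l\subset\cP$ given by the $(l-1)M$ constraints
$C-I\in\g_{\ge l}$. We show that the matrix of their brackets is invertible at
$B(a)$.

A nonzero combination of the constraints has the differential $\tr(Y\delta C)$ with
$Y\in\g_{\ge1-l}$ and $\pi(Y)\ne0$. By Lemma 1 with $Z=Y$, its Hamiltonian vector
is $-2[\pi(Y),C]$. Let $eS^{-j}$, $1\le j<l$, be the lowest term of $\pi(Y)$. If
this vector were tangent to $\cP_l$, its coefficient at $S^{l-j}$ would vanish,
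that is, $e_xn_{x-j}=n_xe_{x+l}$. Multiply these equations over a class modulo $l$
on which $e\neq0$. It follows that the products of the $n_x$ over two different
classes coincide. But their reciprocals are the products of the $a_k$ over two
different classes, which are distinct on $\Omega_l$.

Hence $\cP_l$ carries the Dirac bracket near $B(a)$. The Hamiltonian vector of a
function on $\cP_l$ is the vector (\ref{ham}) for the unique extension of its
differential that makes this vector tangent to $\cP_l$.

We now follow the proof of Theorem 1. Steps 1 and 2 are unchanged. In Step 3,
$QS$ is replaced by $QS^l$, and $F$ contains the powers $S^\nu,\dots,S^{m+l-1}$. In
Step 4 we require $\beta\in\g_{\ge l-\nu}$, so again
$F\beta F^\dagger\in\g_{\ge1-m}$ and $\dim W\le N$. Thus the Dirac bracket
restricts to the image. In Step 5 the vector $[\pi(Z),C]=-[Z-\pi(Z),C-I]$ lies in
$\g_{\ge l}$. It is already tangent to $\cP_l$, so the Hamiltonian field of $H_j$
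is $V_j$, and involutivity follows as before. \hfill$\square$

\section{Conclusion}

The inhomogeneous Bogoyavlensky lattices are Hamiltonian in every order, and
their B\"acklund transformation is an integrable discretization with the
properties established in \cite{S1} for its two limits. The proofs treat all $m$
at once.

Several points remain open. For the periods excluded above we have the
factorization and the interpolating flow, but no bracket in the variables $a_k$.
Formula (\ref{br}) contains an inverse Jacobian, and a closed scalar expression
like that of \cite{CMW}, valid on the infinite lattice, would be useful. For $l>1$
we have not treated the discretization, the invariance under the unit shift, or
the independence of the integrals.

\end{document}
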